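\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HS}{\mathcal L^2}
\newcommand{\W}{\mathcal W}
\newcommand{\CC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\ket}[1]{\lvert#1\rangle}
\newcommand{\bra}[1]{\langle#1\rvert}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Scalar solitons on Moyal space:\\ Pohozaev identity, Derrick's theorem,\\ breaking of rotational symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We answer two questions of Durhuus, Jonsson and Nest on the solitons of noncommutative scalar field theory, for any double-well potential and any even space dimension $2d$. First, we prove that there is no soliton when the noncommutativity parameter $\theta$ is small. No assumption is made on symmetry, nor on the dependence of the solution on $\theta$. This follows from an exact Pohozaev identity, which also shows that the existence threshold grows linearly with $d$. Second, we prove that at large $\theta$ there are solitons with a finite symmetry group, and that their number tends to infinity with $\theta$. On the Moyal plane they converge to configurations of $k$ Gaussian solitons centred at the vertices of a regular polygon, for any $k\geq 35$. This disproves the conjecture that every soliton on the plane at finite $\theta$ is rotationally invariant about some point. Applications are given to the quartic potential and to the orbifold $\R^2/\Z_k$.
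\end{abstract}

\tableofcontents

\section{Introduction}

By Derrick's theorem \cite{Derrick}, a scalar field with a nonnegative potential has no static soliton in two or more space dimensions. The proof rescales the coordinates, an operation which is not an automorphism of the Moyal product. Indeed Gopakumar, Minwalla and Strominger \cite{GMS} discovered that solitons do appear on Moyal space when the noncommutativity is strong. They have since become a basic example in noncommutative field theory \cite{DN}. Yet the rigorous theory of their existence deals almost only with fields that are diagonal in the oscillator basis, for which the field equation is a recurrence relation. In this paper we prove two theorems outside that class, one on nonexistence and one on existence.

\medskip
Recall the setting of \cite{DJN2}. Let $a_j,a_j^*$, $j=1,\dots,d$, be the annihilation and creation operators on $L^2(\R^d)$. The energy of a selfadjoint Hilbert--Schmidt operator $\phi$ is
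\begin{equation}\label{energy}
S(\phi)=K(\phi)+\theta\Tr V(\phi),\qquad K(\phi)=\sum_{j=1}^d\norm{[a_j,\phi]}_2^2,
\end{equation}
where $\theta>0$ measures the noncommutativity. A \emph{soliton} is a nonzero critical point of $S$, that is a nonzero finite energy solution of
\begin{equation}\label{eom}
2\Delta\phi+\theta V'(\phi)=0,\qquad \Delta=\sum_{j=1}^d[a_j^*,[a_j,\,\cdot\,]].
\end{equation}
Throughout the paper $V\in C^2(\R)$ is a double well, meaning that
\begin{itemize}
\item[-] $V'$ vanishes at exactly three points $0<r<s$;
\item[-] $V''(0)>0$ and $V''(s)>0$;
\item[-] $V(0)=0$ and $V(s)\geq 0$.
\end{itemize}
These are the potentials of \cite{DJN2}, where $V(s)>0$, together with those having two wells of equal depth. Formally, at $\theta=\infty$ any finite rank projection $P$ gives a soliton $sP$.

Durhuus, Jonsson and Nest \cite{DJN1,DJN2} proved that rotationally invariant solitons exist for large $\theta$ and do not exist for small $\theta$. Without symmetry they obtained a weaker statement: no family of solitons depending smoothly on $\theta$ extends to arbitrarily small $\theta$. They left two questions open, see \cite[\S 7]{DJN1} and \cite[\S 1]{DJN2}.
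\begin{enumerate}
\item[(1)] Is there $\theta_0>0$ such that no soliton at all exists for $\theta<\theta_0$?
\item[(2)] Is there a soliton which is not rotationally invariant about any point?
\end{enumerate}
For $d\geq2$ they observed that their construction gives solitons invariant only under the rotations of the $d$ coordinate planes, so the substance of (2) lies in the case $d=1$. There the expected answer was negative. Expansions in $\theta^{-1}$ indicate that solitons attract one another \cite{GHS,HLRU}. This led to the conjecture, recorded in \cite{DJ} and \cite[\S1]{AJT}, that all solitons on the plane are rotationally invariant about some point. In its support, Durhuus and Jonsson \cite{DJ} proved that no smooth family of solutions joins coincident solitons to infinitely separated ones. Araki and Ito \cite{AI} argued from second order perturbation theory that the constituents of a multi-soliton must have a common centre. Later rigorous work concerns mostly dynamics and spectral theory \cite{CFW,DG,KS}, and to our knowledge both questions have remained open.

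\medskip
Our first result, theorem \ref{thmA}, answers (1) positively. It rests on the identity
\begin{equation}\label{introP}
(d-1)K(\phi)+d\,\theta\Tr V(\phi)=\theta\sum_{j,m,n}\rho(\lambda_m,\lambda_n)\,\abs{[a_j,\phi]_{mn}}^2,
\end{equation}
valid for any soliton. Here the $\lambda_m$ are the eigenvalues of $\phi$, matrix elements are taken in an eigenbasis, and $\rho$ is a bounded function that measures the error of the trapezoid rule for $V'$. With zero on the right, \eqref{introP} would be the classical identity of Derrick and Pohozaev \cite{Derrick,Poh}.

Our second result, theorem \ref{thmB}, answers (2) positively and so disproves the conjecture. For any $V$, any $d$ and any $k\geq35$, there are at large $\theta$ at least $\lfloor k/35\rfloor$ inequivalent solitons whose symmetry group is finite and contains $\Z_k^d$. On the plane they converge to $sP$, where $P$ projects on $k$ coherent states centred at the vertices of a regular polygon. The point is that the effective potential of Gopakumar, Headrick and Spradlin \cite{GHS}, although minimal for coincident solitons, is not monotone in the radius of the polygon.

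\medskip
The plan is the following. Section \ref{secMoyal} collects the calculus we need. Section \ref{secDerrick} contains the proof of \eqref{introP} and of the first theorem, followed by a discussion of the threshold. In section \ref{secPoly} we compute the effective potential on polygons and find local minima. These are turned into exact solutions in section \ref{secFinite}. Section \ref{secAppl} gives two applications.

\medskip
\noindent{\bf Notations and terminology:} $\norm{\cdot}$ is the operator norm. $\HS$ is the space of Hilbert--Schmidt operators, with norm $\norm{\cdot}_2$ and inner product $\langle A,B\rangle=\Tr A^*B$. We write $\{A,B\}=AB+BA$ and $P^\perp=1-P$. The divided difference of $g\in C^1(\R)$ is $g[\lambda,\lambda']=(g(\lambda)-g(\lambda'))/(\lambda-\lambda')$, with $g[\lambda,\lambda]=g'(\lambda)$. The oscillator basis of $L^2(\R)$ is $(h_n)_{n\geq0}$, and a \emph{finite matrix} is an operator with finitely many nonzero entries in the corresponding basis of $L^2(\R^d)$. The normalized coherent states are $\ket z$, $z\in\C^d$, with $a_j\ket z=z_j\ket z$. They are linearly independent, and up to scalars they are the only joint eigenvectors of the $a_j$.

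\section{Moyal space}\label{secMoyal}

We fix the functional framework and derive some elementary properties of solitons. This material is standard: see \cite{Folland} for Weyl quantization and \cite[\S2]{DJN2} for the variational problem.

\subsection{Translations and Sobolev spaces}

Write $a_j=(q_j+ip_j)/\sqrt2$ and $(x_1,\dots,x_{2d})=(q_1,\dots,q_d,p_1,\dots,p_d)$. Weyl quantization is a multiple of a unitary map $L^2(\R^{2d})\to\HS$. It turns translations into conjugations by the unitaries $e^{i\kappa\cdot x}$, and partial derivatives into
\begin{equation}\label{deriv}
\partial_j=i[p_j,\,\cdot\,],\qquad \partial_{d+j}=-i[q_j,\,\cdot\,].
\end{equation}
Commutators are understood as forms on the Schwartz space. We denote by $H^1,H^2\subset\HS$ the images of the Sobolev spaces. Then $2\Delta=-\sum_\mu\partial_\mu^2$ has domain $H^2$, and for $A\in H^1$
\[
K(A)=\sum_j\norm{[a_j,A]}_2^2=\sum_j\norm{[a_j^*,A]}_2^2=\frac12\sum_\mu\norm{\partial_\mu A}_2^2 .
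\]
Finite matrices are dense in $H^1$. An element of $H^1$ maps the Schwartz space into the domain of each $x_\mu$. Since $\norm A\leq\norm A_2$, the space $H^1$ is an algebra on which the Leibniz rule holds.

If $A\in H^1$ and both $A$ and $\partial_\nu A$ are trace class, then
\begin{equation}\label{parts}
\Tr(e^{i\kappa\cdot x}\partial_\nu A)=-i\kappa_\nu\Tr(e^{i\kappa\cdot x}A)\qquad\forall\kappa\in\R^{2d}.
\end{equation}
Indeed these traces are, up to a constant, the Fourier transforms of the Weyl symbols. So \eqref{parts} holds almost everywhere, and both sides are continuous.

The group of \emph{motions} $\R^{2d}\rtimes U(d)$ acts on symbols by change of variable and on operators by unitary conjugation, with $u\in U(d)$ sending $\ket z$ to $\ket{uz}$. This action preserves $S$. The \emph{symmetry group} of a soliton is its stabilizer, and two solitons are \emph{equivalent} if they lie on the same orbit. The symmetry group of a soliton that is rotationally invariant about some point contains a conjugate of $U(d)$.

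\subsection{Functional calculus}

For $\phi=\phi^*\in H^1$ we fix an orthonormal eigenbasis, with eigenvalues $\lambda_m$, and denote by $A_{mn}$ the matrix elements of an operator $A$ in this basis. We put
\begin{equation}\label{weights}
w_{mn}=\sum_j\abs{[a_j,\phi]_{mn}}^2,\qquad\text{so that}\qquad K(\phi)=\sum_{m,n}w_{mn}.
\end{equation}
We need the following form of the Daletskii--Krein formula.

\begin{lem}\label{chain}
Let $g\in C^1(\R)$ with $g(0)=0$. Then $g(\phi)\in H^1$ and
\[
(\partial_\mu g(\phi))_{mn}=g[\lambda_m,\lambda_n]\,(\partial_\mu\phi)_{mn}.
\]
\end{lem}
\begin{proof}
For polynomials this is the Leibniz rule. In general, approximate $g$ in $C^1([-\norm\phi,\norm\phi])$ by polynomials vanishing at $0$. The corresponding operators and right-hand sides converge in $\HS$, and $\partial_\mu$ is closed.
\end{proof}

\begin{lem}\label{var}
Consider $S$ on the selfadjoint part of $H^1$.

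i) $S$ is differentiable. Its critical points lie in $H^2$ and are the solutions of \eqref{eom}.

ii) If $\phi_n\to\phi$ weakly in $H^1$, then $\phi_n\to\phi$ in the strong operator topology and $S(\phi)\leq\liminf S(\phi_n)$.
\end{lem}
\begin{proof}
i) Let $A,B\in\HS$ be selfadjoint, with eigenbases $(u_m),(v_n)$ and eigenvalues $(\alpha_m),(\beta_n)$. Then
\[
\Tr\big(V(A)-V(B)-V'(B)(A-B)\big)=\sum_{m,n}\abs{\langle u_m,v_n\rangle}^2\big(V(\alpha_m)-V(\beta_n)-V'(\beta_n)(\alpha_m-\beta_n)\big),
\]
which is $O(\norm{A-B}_2^2)$ on bounded sets. So $S$ is differentiable, and its critical points are the weak solutions of \eqref{eom}. They lie in $H^2$ because $V'(\phi)\in\HS$.

ii) For a Schwartz vector $\psi$, the sequence $\phi_n\psi$ converges weakly to $\phi\psi$, and $x_\mu\phi_n\psi=\phi_nx_\mu\psi+[x_\mu,\phi_n]\psi$ is bounded. The harmonic oscillator has compact resolvent, so $\phi_n\psi$ converges in norm. As $\norm{\phi_n}$ is bounded, $\phi_n\to\phi$ and $V(\phi_n)\to V(\phi)$ strongly. Since $V\geq0$, Fatou's lemma applies to the traces. Finally $K$ is weakly lower semicontinuous.
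\end{proof}

\subsection{First properties of solitons}

Let $\phi$ be a soliton. Notice that $K(\phi)>0$, for a nonzero function in $L^2(\R^{2d})$ is not constant. Pairing \eqref{eom} with $g(\phi)$, for $g$ as in lemma \ref{chain}, gives
\begin{equation}\label{test}
2\sum_{m,n}g[\lambda_m,\lambda_n]\,w_{mn}=-\theta\Tr\big(g(\phi)V'(\phi)\big).
\end{equation}
Take $g$ nondecreasing and vanishing exactly on $[0,s]$. The left side is nonnegative, while $gV'>0$ outside $[0,s]$. Thus, as in \cite[Lemma 2]{DJN2},
\begin{equation}\label{bounds}
0\leq\phi\leq s.
\end{equation}

\section{Derrick's theorem}\label{secDerrick}

This section proves the absence of solitons at small $\theta$. We compute the divergence of the stress tensor, then pair it with a bounded regularization of the coordinates. The resulting identity settles all cases except that of two wells of equal depth on the plane, for which a commutator estimate is needed as well. Until section \ref{secThreshold}, $\phi$ denotes a soliton.

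\subsection{Stress tensor}

For $\lambda\neq\lambda'$ define
\begin{equation}\label{rho}
\rho(\lambda,\lambda')=\frac{V[\lambda,\lambda']-\frac12\big(V'(\lambda)+V'(\lambda')\big)}{\lambda-\lambda'}
=\frac{-1}{(\lambda-\lambda')^2}\int_{\lambda'}^{\lambda}\Big(t-\frac{\lambda+\lambda'}2\Big)V''(t)\,dt,
\end{equation}
and put $\rho(\lambda,\lambda)=0$. This function is antisymmetric. Adding a constant to $V''$ does not change the integral, so $\abs{\rho(\lambda,\lambda')}$ is at most one eighth of the oscillation of $V''$ between $\lambda'$ and $\lambda$. In particular $\rho$ is continuous, and the formula
\[
(Y_\mu)_{mn}=\rho(\lambda_m,\lambda_n)\,(\partial_\mu\phi)_{mn}
\]
defines an element $Y_\mu$ of $\HS$.

The stress tensor of $\phi$ is
\[
T_{\mu\nu}=\frac12\{\partial_\mu\phi,\partial_\nu\phi\}-\delta_{\mu\nu}\Big(\frac12\sum_\sigma(\partial_\sigma\phi)^2+\theta V(\phi)\Big).
\]
It is known that on Moyal space this tensor is conserved only up to a commutator, and that dilation symmetry is broken \cite{Ger,AD}. We need the following explicit form of the commutator.

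\begin{lem}\label{stress}
The operators $T_{\mu\nu}$ lie in $H^1$ and are trace class, as are their first derivatives. Moreover
\[
\sum_\nu\partial_\nu T_{\mu\nu}=-\theta\,[\phi,Y_\mu].
\]
\end{lem}
\begin{proof}
Comparing matrix elements with the help of lemma \ref{chain}, one has
\begin{equation}\label{defect}
\partial_\mu V(\phi)=\frac12\{\partial_\mu\phi,V'(\phi)\}+[\phi,Y_\mu].
\end{equation}
The right side is a sum of products of two Hilbert--Schmidt operators, hence is trace class. So is $V(\phi)$, because $V(\lambda)=O(\lambda^2)$. The other terms of $T_{\mu\nu}$ are products of two elements of $H^1$, since $\phi\in H^2$. This proves the first assertion. By the Leibniz rule and \eqref{eom},
\[
\sum_\nu\partial_\nu T_{\mu\nu}=\frac12\Big\{\partial_\mu\phi,\sum_\nu\partial_\nu^2\phi\Big\}-\theta\,\partial_\mu V(\phi)=\frac\theta2\{\partial_\mu\phi,V'(\phi)\}-\theta\,\partial_\mu V(\phi).
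\]
We conclude by \eqref{defect}.
\end{proof}

\subsection{Regularized coordinates \& Pohozaev identity}

One would like to multiply by $x_\mu$ and take the trace, but $x_\mu$ is unbounded. We replace it by bounded operators whose derivatives stay bounded and converge strongly to those of $x_\mu$. Martinetti and Tomassini \cite[\S3]{MT} use this device, with another regularization, to compute Connes' distance between translated states.

\begin{prop}\label{poho}
Any soliton satisfies
\begin{equation}\label{P}
(d-1)K(\phi)+d\,\theta\Tr V(\phi)=\theta\sum_{m,n}\rho(\lambda_m,\lambda_n)\,w_{mn}.
\end{equation}
\end{prop}
\begin{proof}
Fix $\mu$ and let $\xi_\epsilon=\epsilon^{-1}\sin(\epsilon x_\mu)$. Lemma \ref{stress} and \eqref{parts} give
\[
\Tr\big(\cos(\epsilon x_\mu)\,T_{\mu\mu}\big)=\theta\Tr\big(\xi_\epsilon[\phi,Y_\mu]\big)=\theta\Tr\big([\xi_\epsilon,\phi]\,Y_\mu\big).
\]
As $\epsilon\to0$ the left side tends to $\Tr T_{\mu\mu}$. Since $\phi\in H^1$,
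\[
\frac{[e^{i\epsilon x_\mu},\phi]}{i\epsilon}=\frac{e^{i\epsilon x_\mu}\phi\, e^{-i\epsilon x_\mu}-\phi}{i\epsilon}\;e^{i\epsilon x_\mu}\longrightarrow[x_\mu,\phi]\quad\text{in }\HS,
\]
and therefore $[\xi_\epsilon,\phi]\to[x_\mu,\phi]$ in $\HS$. Summing the limits over $\mu$ yields
\begin{equation}\label{P1}
2(1-d)K(\phi)-2d\,\theta\Tr V(\phi)=\theta\sum_\mu\Tr\big([x_\mu,\phi]\,Y_\mu\big).
\end{equation}

Now fix $j$ and put $u=\partial_j\phi$, $v=\partial_{d+j}\phi$. By \eqref{deriv}, $[q_j,\phi]=iv$, $[p_j,\phi]=-iu$ and $\sqrt2\,[a_j,\phi]=u+iv$. The terms $\mu=j$ and $\mu=d+j$ of the last sum add up to
\[
\sum_{m,n}\rho(\lambda_m,\lambda_n)\,i\big(u_{mn}\overline{v_{mn}}-\overline{u_{mn}}v_{mn}\big)
=\sum_{m,n}\rho(\lambda_m,\lambda_n)\Big(\abs{u_{mn}}^2+\abs{v_{mn}}^2-2\abs{[a_j,\phi]_{mn}}^2\Big).
\]
The first two terms do not contribute, because $u,v$ are selfadjoint and $\rho$ is antisymmetric. Hence the right side of \eqref{P1} equals $-2\theta\sum\rho(\lambda_m,\lambda_n)w_{mn}$.
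\end{proof}

\subsection{A commutator estimate}

\begin{lem}\label{comm}
Let $d=1$, $\theta\leq1$ and $X=[a,\phi]$. There is a constant $C$, depending only on $V$, such that
\[
\norm X^2\leq C\theta,\qquad \norm{[\phi,X]}_2^2\leq C\theta K(\phi).
\]
\end{lem}
\begin{proof}
By \eqref{eom} and \eqref{bounds}, $\norm{\Delta\phi}\leq C\theta$. The map $e^{-t\Delta}$ is the average of the translations against a Gaussian of covariance $t$, and translations preserve the operator norm. So for $A\in\HS$
\[
\norm{e^{-t\Delta}A}\leq\norm A,\qquad\norm{\partial_\mu e^{-t\Delta}A}\leq t^{-1/2}\norm A .
\]
We apply this to $\phi=e^{-t\Delta}\phi+\int_0^te^{-\tau\Delta}\Delta\phi\,d\tau$. The choice $t=\theta^{-1}$ gives $\norm{\partial_\mu\phi}\leq C\sqrt\theta$, hence the first estimate. The choice $t=1$ gives
\begin{equation}\label{smooth}
\norm{\phi-e^{-\Delta}\phi}\leq C\theta.
\end{equation}

Let $f(z)=\bra z\phi\ket z$. This function is real and $\partial_{\bar z}f=\bra zX\ket z$, so its Lipschitz constant is at most $2\norm X$. Let $J:L^2(\R)\to L^2(\C,d^2z/\pi)$ be the isometry $(J\psi)(z)=\langle z|\psi\rangle$. Passing from $\phi$ to $f$, and from $f$ to its anti-Wick quantization $J^*fJ$, each amounts to applying $e^{-\Delta/2}$ to the Weyl symbol. Thus $e^{-\Delta}\phi=J^*fJ$, and
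\[
[e^{-\Delta}\phi,X]=J^*[f,JXJ^*]J .
\]
The commutator on the right has integral kernel $(f(z)-f(z'))\bra zX\ket{z'}$. Furthermore, for any $A\in H^1$,
\[
\iint\abs{z-z'}^2\,\abs{\bra zA\ket{z'}}^2\,\frac{d^2z\,d^2z'}{\pi^2}\leq\norm{[a,A]}_2^2+\norm A_2^2 .
\]
For finite matrices this is an equality, obtained by expanding $\abs{z-z'}^2$ and using $\int z^m\bar z^n\ket z\bra z\,d^2z/\pi=a^ma^{*n}$. The general case follows by density and Fatou's lemma. Consequently
\begin{equation}\label{AW}
\norm{[e^{-\Delta}\phi,X]}_2^2\leq4\norm X^2\big(\norm{[a,X]}_2^2+\norm X_2^2\big).
\end{equation}
Here $\norm X_2^2=K(\phi)$, while by \eqref{eom} and lemma \ref{chain}
\begin{equation}\label{second}
\norm{[a,X]}_2^2=\norm{\Delta\phi}_2^2=-\frac\theta2\sum_{m,n}V'[\lambda_m,\lambda_n]\,w_{mn}\leq C\theta K(\phi).
\end{equation}
The second estimate follows from the first one together with \eqref{smooth}, \eqref{AW} and \eqref{second}.
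\end{proof}

\subsection{Main result}

Introduce the constants
\[
b=\inf_{r<\lambda<s}\frac{2V(\lambda)}{-\lambda V'(\lambda)},\qquad c=\max_{[0,s]^2}\rho .
\]
One has $b\geq0$, with strict inequality if $V(s)>0$. Also $c>0$, since $\rho(\lambda,0)>0$ for $r<\lambda<s$.

\begin{thm}\label{thmA}
For any double well $V$ and any $d\geq1$, there is $\theta_0>0$ such that no soliton exists for $\theta<\theta_0$. If $V(s)>0$ or $d\geq2$, one can take
\begin{equation}\label{theta0}
\theta_0=\frac{d-1+d\,b}{c}.
\end{equation}
\end{thm}
\begin{proof}
We first obtain \eqref{theta0}, then treat the remaining case. Let $\phi$ be a soliton and write $K=K(\phi)>0$.

\medskip
i) By proposition \ref{poho} and \eqref{bounds},
\begin{equation}\label{Pineq}
(d-1)K+d\,\theta\Tr V(\phi)\leq c\,\theta K.
\end{equation}
One has $2V(\lambda)\geq-b\lambda V'(\lambda)$ on all of $[0,s]$. So \eqref{test} with $g(\lambda)=\lambda$ gives $\theta\Tr V(\phi)\geq bK$. Dividing \eqref{Pineq} by $K$, we get $c\,\theta\geq d-1+db$.

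\medskip
ii) Let $d=1$ and $\theta\leq1$. All constants below depend only on $V$. Choose $\epsilon\in(0,s/4)$ and $v>0$ such that $V''\geq v$ on $I_0=[0,\epsilon]$ and on $I_1=[s-\epsilon,s]$. Let $M=\max_{[0,s]}\abs{V''}$. Split the sum \eqref{weights} as $K=K_1+K_2+K_3$, where
\begin{itemize}
\item[-] in $K_1$, the eigenvalues $\lambda_m,\lambda_n$ are both in $I_0$ or both in $I_1$;
\item[-] in $K_2$, one of them is in $I_0$ and the other is in $I_1$;
\item[-] in $K_3$, at least one of them is in $(\epsilon,s-\epsilon)$.
\end{itemize}
By \eqref{second}, $\sum V'[\lambda_m,\lambda_n]w_{mn}\leq0$, so that $vK_1\leq M(K_2+K_3)$. By lemma \ref{comm},
\[
\frac{s^2}4K_2\leq\sum_{m,n}(\lambda_m-\lambda_n)^2w_{mn}=\norm{[\phi,X]}_2^2\leq C\theta K.
\]
Let $L$ be the number of eigenvalues in $(\epsilon,s-\epsilon)$, with multiplicity. As $V$ has a positive lower bound on this interval, \eqref{Pineq} gives $L\leq C\Tr V(\phi)\leq CcK$. Each row and each column of $X$ has norm at most $\norm X$, so
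\[
K_3\leq2L\norm X^2\leq C'\theta K.
\]
Altogether $K\leq C''\theta K$. Hence there is no soliton for $\theta<\min(1,1/C'')$.
\end{proof}

\subsection{Discussion on the threshold}\label{secThreshold}

The bound \eqref{theta0} has the right order in $d$. To see this, we give a version of the existence theorem of \cite{DJN1} in which the dependence on the dimension is explicit.

\begin{prop}\label{exist}
Suppose there are $\alpha\in(r,s)$ and $\beta\in(0,r)$ such that
\[
\theta V'(\alpha)\leq-2d\alpha,\qquad\theta V'(\beta)\geq2(s-\beta).
\]
Then there exists a rotationally invariant soliton.
\end{prop}
\begin{proof}
Let $R_n$ be the eigenprojection of $\sum_ja_j^*a_j$ for the eigenvalue $n$. For $\phi=\sum\lambda_nR_n$, the matrix of $2\Delta\phi+\theta V'(\phi)$ in the oscillator basis is that of $\sum D_nR_n$, where
\[
D_n=2(n+d)(\lambda_n-\lambda_{n+1})+2n(\lambda_n-\lambda_{n-1})+\theta V'(\lambda_n).
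\]
Minimize $S$ over all such $\phi\in H^1$ with $\alpha\leq\lambda_0\leq s$ and $0\leq\lambda_n\leq\beta$ for $n\geq1$. This set is nonempty and weakly closed. Minimizing sequences are bounded in $H^1$, because $V(\lambda)/\lambda^2$ has a positive lower bound on $(0,\beta]$. So a minimizer exists by lemma \ref{var}.

The derivative of $S$ with respect to $\lambda_n$ is $D_n\Tr R_n$. At the minimizer, therefore, $D_n=0$ if $\lambda_n$ is interior to its interval, $D_n\geq0$ if it is the left endpoint, and $D_n\leq0$ if it is the right endpoint. On the other hand, the formula for $D_n$ and the hypotheses give $D_n\leq0$ at a left endpoint and $D_n\geq0$ at a right endpoint. Hence all $D_n$ vanish, and $\phi$ is a soliton.
\end{proof}

Let $\theta_*(d)$ be the infimum of the values of $\theta$ for which a soliton exists. Theorem \ref{thmA} and proposition \ref{exist} show that $\theta_*(d)/d$ lies between two positive constants depending only on $V$.

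\section{Polygons of coherent states}\label{secPoly}

We now turn to large $\theta$. After recalling the Bogomolny bound and the effective potential of \cite{GHS}, we compute the latter on regular polygons. We then show that it has local minima at nonzero radius.

\subsection{Bogomolny bound and effective potential}

Let $P\in H^1$ be an orthogonal projection, of rank $N$. Its range, being finite dimensional, is the image under $P$ of the Schwartz space. So it lies in the domain of each $x_\mu$, and we may define
\[
F_j=P^\perp a_jP,\qquad B_j=(P^\perp a_j^*P)^*,\qquad\text{so that}\qquad[a_j,P]=F_j-B_j .
\]
The commutation relations give $\norm{a_j^*P}_2^2=\norm{a_jP}_2^2+N$. Subtracting $\norm{Pa_j^*P}_2^2=\norm{Pa_jP}_2^2$, one finds the bound of \cite{GHS}:
\begin{equation}\label{BPS}
\norm{B_j}_2^2=N+\norm{F_j}_2^2,\qquad K(P)=dN+2\sum_j\norm{F_j}_2^2\geq dN.
\end{equation}
We call $P$ a \emph{Bogomolny projection} if $K(P)=dN$, that is if its range is invariant under all the $a_j$. For any $P$ we put
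\begin{equation}\label{W}
G=\sum_jB_jB_j^*,\qquad\tilde G=\sum_jB_j^*B_j,\qquad\W(P)=2s^2\Big(\frac{\Tr G^2}{V''(s)}+\frac{\Tr\tilde G^2}{V''(0)}\Big).
\end{equation}
Notice that $G=PGP$ and $\tilde G=P^\perp\tilde GP^\perp$. Since $B_j=-P[a_j,P]$, the traces in \eqref{W} are continuous functions of $P\in H^1$. On Bogomolny projections of the plane, $-\W/\theta$ is, up to normalization, the effective potential derived formally in \cite[\S4]{GHS}.

Suppose that $A\in H^1$ commutes with $P$. Applying $[a_j,\cdot\,]$ to $[A,P]=0$ gives $[[a_j,A],P]=[F_j-B_j,A]$. In particular
\begin{equation}\label{block}
P[a_j,A]P^\perp=B_jA-AB_j .
\end{equation}

\subsection{Regular polygons}

Fix $k\geq35$ and let $\omega=e^{2\pi i/k}$. We start with $d=1$. For $\zeta\neq0$, let $P_\zeta$ be the projection on the span of the $k$ vectors $\ket{\omega^n\zeta}$. With $t=\abs\zeta^2$, a finite Fourier transform shows that this span has the orthonormal basis
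\[
\psi_m=E_m(t)^{-1/2}\sum_{n\equiv m}\frac{\zeta^n}{\sqrt{n!}}\,h_n,\qquad E_m(t)=\sum_{n\equiv m}\frac{t^n}{n!},\qquad m\in\Z_k,
\]
where the sums run over the integers $n\geq0$ congruent to $m$ modulo $k$. The vector $a\psi_m$ is a multiple of $\psi_{m-1}$, with square norm
\begin{equation}\label{nbar}
\bar n_m=t\,\frac{E_{m-1}(t)}{E_m(t)}=\frac1{E_m(t)}\sum_{n\equiv m}n\,\frac{t^n}{n!}.
\end{equation}
The operator $G$ commutes with the rotation of angle $2\pi/k$, so it is diagonal in the basis $(\psi_m)$. Its eigenvalues are
\[
\norm{a^*\psi_m}^2-\norm{P_\zeta a^*\psi_m}^2=1+\bar n_m-\bar n_{m+1}.
\]
Let us define
\begin{equation}\label{gQ}
g_m(t)=\frac{1+\bar n_m-\bar n_{m+1}}k,\qquad Q(t)=\sum_{m\in\Z_k}g_m(t)^2 .
\end{equation}
Then $g_m\geq0$, $\sum_mg_m=1$ and $\Tr G^2=\Tr\tilde G^2=k^2Q(t)$.

For any $d$ and $\zeta\in(\C\setminus\{0\})^d$, put $P_\zeta=P_{\zeta_1}\otimes\dots\otimes P_{\zeta_d}$. Let $\Gamma\simeq\Z_k^d$ be the group of diagonal matrices in $U(d)$ whose entries are powers of $\omega$. Then $P_\zeta$ is the projection on the coherent states centred on the orbit $\Gamma\zeta$. It is a $\Gamma$-invariant Bogomolny projection of rank $k^d$. The operator $B_j$ is obtained from $P_\zeta$ by replacing the $j$-th factor with the corresponding one-dimensional $B$. The $B_j^*B_j$ have mutually orthogonal ranges, and one finds
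\[
\Tr\tilde G^2=k^{d+1}\sum_jQ(\abs{\zeta_j}^2),\qquad\Tr G^2=\Tr\tilde G^2+d(d-1)k^d .
\]
Hence, with $c_1>0$ and $c_2$ independent of $\zeta$,
\begin{equation}\label{WQ}
\W(P_\zeta)=c_1\sum_jQ(\abs{\zeta_j}^2)+c_2 .
\end{equation}

\subsection{Equilibrium radii}

Let $l$ be an integer with $0\leq l<\lfloor k/35\rfloor$, and consider the open set
\[
O_l=\{t>0:\ g_l(t)>1/2\}.
\]
These sets are pairwise disjoint, because $(g_m)$ is a probability vector.

\begin{prop}\label{radii}
The set $O_l$ is nonempty and $Q$ attains its supremum on it. The set $C_l\subset O_l$ of maximizers is compact.
\end{prop}
\begin{proof}
As $t\to0$, one has $\bar n_m\to m$ for $0\leq m<k$, so $g_l\to0$. As $t\to\infty$,
\[
E_m(t)=\frac1k\sum_{n\in\Z_k}\omega^{-mn}e^{\omega^nt}=\frac{e^t}k\big(1+O(e^{-\epsilon t})\big)
\]
for some $\epsilon>0$. Thus $\bar n_m-t\to0$ and $g_l\to1/k$. Therefore $O_l$ has compact closure in $(0,\infty)$. On its boundary $g_l=1/2$, so all the $g_m$ are at most $1/2$ and $Q\leq1/2$. It remains to find a point where $g_l>1/\sqrt2$, since such a point lies in $O_l$ and satisfies $Q>1/2$.

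For $0\leq m<k$, formula \eqref{nbar} reads $\bar n_m=m+k\gamma_m$, where
\[
\gamma_m=\frac{\sum_{n\geq1}n\,y_{m,n}}{1+\sum_{n\geq1}y_{m,n}},\qquad y_{m,n}=\frac{t^{nk}\,m!}{(m+nk)!}.
\]
Hence $g_l=\gamma_l-\gamma_{l+1}$. Choose $t$ such that $y_{l,1}=6$. Then $\gamma_l\geq6/7$. For $m=l+1$, the inequality $k\geq35m$ gives
\[
y_{m,1}=\frac{6m}{m+k}\leq\frac16,
\]
and for all $n\geq1$
\[
\frac{y_{m,n+1}}{y_{m,n}}\leq\frac{y_{m,2}}{y_{m,1}}=y_{m,1}\prod_{u=1}^k\frac{m+u}{m+k+u}\leq\frac16\Big(\frac23\Big)^{35}<10^{-6}.
\]
It follows that
\[
\gamma_{l+1}\leq\frac17+\frac16\sum_{n\geq2}n\,10^{-6(n-1)}<\frac17+10^{-6}.
\]
So $g_l>5/7-10^{-6}>0.71>1/\sqrt2$.
\end{proof}

We now consider the compact subset of $\HS$
\begin{equation}\label{Cset}
\CC_l=\{P_\zeta:\ \abs{\zeta_j}^2\in C_l\text{ for all }j\}.
\end{equation}
By \eqref{WQ}, $\W$ takes a constant value $\W_l>0$ on it. The next lemma says that $\CC_l$ is an isolated set of local maximizers among all $\Gamma$-invariant Bogomolny projections.

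\begin{lem}\label{isolated}
There is $\delta\in(0,1/4)$ with the following property. If $P$ is a $\Gamma$-invariant Bogomolny projection and $\norm{P-P^0}\leq2\delta$ for some $P^0\in\CC_l$, then $\W(P)\leq\W_l$, with equality only if $P\in\CC_l$.
\end{lem}
\begin{proof}
Let $\Pi_j$ be the projection on $\ker a_j$, and $\tau_j(P)=\norm{\Pi_jP\Pi_j}$. Then
\[
\abs{\tau_j(P)-\tau_j(P^0)}\leq\norm{P-P^0},\qquad\tau_j(P_\zeta)=1/E_0(\abs{\zeta_j}^2).
\]
The function $1/E_0$ is a homeomorphism from $(0,\infty)$ onto $(0,1)$. Choose $\delta<1/4$ so small that the closed $2\delta$-neighbourhood in $\R$ of the image of $C_l$ is contained in the image of $O_l$. For $P$ as in the statement, each $\tau_j(P)$ then lies in the image of $O_l$. In particular $\tau_j(P)<1$.

The rank of $P$ is $k^d$, since $\norm{P-P^0}<1$. The $a_j$ restrict to commuting endomorphisms of its range, which therefore contains a coherent state $\ket\zeta$. No $\zeta_j$ vanishes, for otherwise $\tau_j(P)=1$. By $\Gamma$-invariance $P\geq P_\zeta$, and so $P=P_\zeta$ by equality of ranks. The values of the $\tau_j$ show that $\abs{\zeta_j}^2\in O_l$ for all $j$. The conclusion follows from \eqref{WQ} and the definition of $C_l$.
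\end{proof}

\section{Solitons with finite symmetry group}\label{secFinite}

In this section the equilibria just found are shown to persist as exact solutions. We follow the scheme of Kohn and Sternberg \cite{KohnS}: match upper and lower bounds for a renormalized energy, then minimize it near an isolated set of minimizers of the limit. No nondegeneracy of the equilibria is required. We put $N=k^d$ and
\[
\E_\theta(\phi)=\theta\big(S(\phi)-\theta NV(s)-s^2dN\big).
\]

\subsection{Upper bound}

The trial field below is the first order correction computed in \cite[\S4]{GHS}.

\begin{lem}\label{upper}
Let $P=P_\zeta$ and $\eta=2s\big(\tilde G/V''(0)-G/V''(s)\big)$. Then $sP+\theta^{-1}\eta$ is a $\Gamma$-invariant element of $H^1$, and
\[
\lim_{\theta\to\infty}\E_\theta(sP+\theta^{-1}\eta)=-\W(P).
\]
\end{lem}
\begin{proof}
The selfadjoint operator $\eta$ has finite rank and its range consists of Schwartz vectors, so it lies in $H^1$. It commutes with $P$. It is $\Gamma$-invariant because $\Gamma$ multiplies each $B_j$ by a phase. As $[a_j,P]=-B_j$, equation \eqref{block} gives
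\[
\theta\big(K(sP+\theta^{-1}\eta)-s^2dN\big)\longrightarrow-2s\sum_j\langle B_j,B_j\eta-\eta B_j\rangle=2s\Tr\eta(G-\tilde G)=-2\W(P).
\]
Taylor's formula, applied to finitely many eigenvalues, gives
\[
\theta^2\big(\Tr V(sP+\theta^{-1}\eta)-NV(s)\big)\longrightarrow\frac{V''(s)}2\Tr P\eta^2+\frac{V''(0)}2\Tr P^\perp\eta^2=\W(P).
\]
The result is the sum of these two limits.
\end{proof}

\subsection{Lower bound}

\begin{lem}\label{lower}
Let $\phi=sP+\eta$, where $P\in H^1$ is any projection of rank $N$ and $\eta=\eta^*\in H^1$ commutes with $P$. Suppose that $V''\geq v_0>0$ within distance $\norm\eta$ of $0$, and $V''\geq v_s>0$ within distance $\norm\eta$ of $s$. Then
\[
\E_\theta(\phi)\geq\theta s^2\sum_j\norm{F_j}_2^2-2s^2\Big(\frac{\Tr G^2}{v_s}+\frac{\Tr\tilde G^2}{v_0}\Big).
\]
\end{lem}
\begin{proof}
Keep only the block $P[a_j,\phi]P^\perp$ of each commutator. By \eqref{block} and \eqref{BPS},
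\[
K(\phi)\geq\sum_j\norm{sB_j+\eta B_j-B_j\eta}_2^2\geq s^2dN+s^2\sum_j\norm{F_j}_2^2+2s\Tr\eta(G-\tilde G).
\]
The assumptions on $V''$ give
\begin{equation}\label{potlow}
\Tr V(\phi)\geq NV(s)+\frac{v_s}2\Tr P\eta^2+\frac{v_0}2\Tr P^\perp\eta^2 .
\end{equation}
With $A=\theta P\eta$ and $\tilde A=\theta P^\perp\eta$, we obtain
\[
\E_\theta(\phi)\geq\theta s^2\sum_j\norm{F_j}_2^2+\Tr\Big(\frac{v_s}2A^2+2sAG\Big)+\Tr\Big(\frac{v_0}2\tilde A^2-2s\tilde A\tilde G\Big).
\]
It remains to complete the squares.
\end{proof}

\subsection{Main result}

\begin{thm}\label{thmB}
Let $V$ be any double well, $d\geq1$, $k\geq35$ and $0\leq l<\lfloor k/35\rfloor$. For all sufficiently large $\theta$ there is a soliton $\phi_\theta^{k,l}$ with the following properties.
\begin{enumerate}
\item It is a local minimizer of $S$ among $\Z_k^d$-invariant fields.
\item Its distance in $H^1$ to the set $s\,\CC_l$ given by \eqref{Cset} tends to zero as $\theta\to\infty$.
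\item Its symmetry group is finite, and equals $\Z_k$ when $d=1$. In particular it is not rotationally invariant about any point.
\end{enumerate}
Two distinct pairs $(k,l)$ give inequivalent solitons for large $\theta$. So the number of inequivalent solitons with finite symmetry group tends to infinity with $\theta$.
\end{thm}
\begin{proof}
The proof has three parts. We minimize $S$ near $s\,\CC_l$, show that the minimizers converge to this set, and finally determine their symmetries.

\medskip
i) Take $\delta$ as in lemma \ref{isolated}. Decreasing it if necessary, we may assume $V''\geq v>0$ within distance $s\delta$ of $\{0,s\}$. Let $\mathcal U$ be the set of $\Gamma$-invariant selfadjoint $\phi\in H^1$ such that
\[
\norm{\phi-sP^0}_2\leq s\delta\quad\text{for some }P^0\in\CC_l .
\]
It is bounded in $\HS$, and weakly sequentially closed in $H^1$ by compactness of $\CC_l$. Since $S\geq K$, lemma \ref{var} provides a minimizer $\phi_\theta$ of $S$ on $\mathcal U$.

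By the min-max principle, $\phi_\theta$ has exactly $N$ eigenvalues within $s\delta$ of $s$, and the rest of its spectrum is within $s\delta$ of $0$. Fix $\chi\in C^1(\R)$ equal to $0$ on $(-\infty,s/4]$ and to $1$ on $[3s/4,\infty)$. Put
\[
P_\theta=\chi(\phi_\theta),\qquad\eta_\theta=\phi_\theta-sP_\theta .
\]
Then $P_\theta$ is a $\Gamma$-invariant projection of rank $N$ commuting with $\eta_\theta$. Moreover, for some $P^0_\theta\in\CC_l$,
\begin{equation}\label{near}
\norm{\eta_\theta}\leq s\delta,\qquad\norm{P_\theta-P_\theta^0}\leq2\delta,\qquad K(P_\theta)\leq\norm{\chi'}_\infty^2\,K(\phi_\theta),
\end{equation}
the last inequality by lemma \ref{chain}.

\medskip
ii) For $P\in\CC_l$, the trial field of lemma \ref{upper} belongs to $\mathcal U$ when $\theta$ is large. Hence
\begin{equation}\label{limsup}
\limsup_{\theta\to\infty}\E_\theta(\phi_\theta)\leq-\W_l<0.
\end{equation}
Together with \eqref{potlow}, this gives for large $\theta$
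\begin{equation}\label{apriori}
K(\phi_\theta)+\frac{\theta v}2\norm{\eta_\theta}_2^2\leq s^2dN.
\end{equation}
Thus $\eta_\theta\to0$ in $\HS$, and $P_\theta$ is bounded in $H^1$. The quantities $\Tr G^2$ and $\Tr\tilde G^2$ attached to $P_\theta$ are at most $K(P_\theta)^2$, so they are bounded too. Lemma \ref{lower} and \eqref{limsup} then give $\sum_j\norm{F_j}_2^2=O(\theta^{-1})$, whence $K(P_\theta)\to dN$.

From any sequence $\theta\to\infty$, extract a subsequence along which $P_\theta^0\to P^0\in\CC_l$ and $P_\theta\to P$ weakly in $H^1$. By lemma \ref{var} the latter convergence also holds in the strong operator topology. So $P$ is a $\Gamma$-invariant projection, and $\norm{P-P^0}\leq2\delta$ by \eqref{near}. In particular $P$ has rank $N$. By \eqref{BPS} and lower semicontinuity,
\[
dN\leq K(P)\leq\lim K(P_\theta)=dN .
\]
Therefore $P$ is a Bogomolny projection. Also $P_\theta\to P$ in the norm of $H^1$, since both $K(P_\theta)$ and $\norm{P_\theta}_2^2=N$ converge to their values at $P$.

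As $\norm{\eta_\theta}\to0$, we may apply lemma \ref{lower} again with $v_0\to V''(0)$ and $v_s\to V''(s)$. This yields
\[
\liminf\E_\theta(\phi_\theta)\geq-\W(P).
\]
Comparing with \eqref{limsup} gives $\W(P)\geq\W_l$, so $P\in\CC_l$ by lemma \ref{isolated}. Now $\phi_\theta\to sP$ in $\HS$, and $K(\phi_\theta)\leq K(sP)$ by \eqref{apriori}. So the convergence holds in $H^1$. The initial sequence being arbitrary, property 2 follows.

For large $\theta$, the minimizer $\phi_\theta$ is thus interior to $\mathcal U$ in the space of $\Gamma$-invariant fields, which is property 1. The differential of $S$ at $\phi_\theta$ is a $\Gamma$-invariant linear form that vanishes on invariant fields. Averaging over $\Gamma$ shows that it vanishes identically (this is the principle of symmetric criticality \cite{Palais}). So $\phi_\theta^{k,l}=\phi_\theta$ is a soliton.

\medskip
iii) The symmetry group of $\phi_\theta$ is closed. It is also bounded, because $\langle g\cdot\phi_\theta,\phi_\theta\rangle\to0$ when the translation part of the motion $g$ tends to infinity. Being compact, it fixes a point. This point is the origin, the only one fixed by $\Gamma$. So the symmetry group is a closed subgroup of $U(d)$.

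Suppose it is infinite along a sequence $\theta\to\infty$. It then contains a one-parameter group $e^{\tau Z_\theta}$, with $Z_\theta\in\mathfrak u(d)$ of norm $1$. Along a subsequence $Z_\theta\to Z$ and $\phi_\theta\to sP_\zeta$, so $e^{\tau Z}$ fixes $P_\zeta$ for all $\tau$. It therefore permutes the finite set
\[
\Gamma\zeta=\{z\in\C^d:\ P_\zeta\ket z=\ket z\},
\]
and by continuity in $\tau$ it fixes each of its points. But $\Gamma\zeta$ spans $\C^d$, so $Z=0$, a contradiction.

When $d=1$, the symmetry group is thus cyclic of order $nk$ for some $n\geq1$. If $n\geq2$, it contains the rotation of angle $2\pi\lfloor n/2\rfloor/(nk)\in[2\pi/(3k),\pi/k]$. Were this the case along a sequence $\theta\to\infty$, a rotation with angle in this interval would preserve a regular $k$-gon, which is impossible. This proves property 3.

Finally, suppose that a motion sends $\phi_\theta^{k,l}$ to $\phi_\theta^{k',l'}$ along a sequence $\theta\to\infty$. Then $k=k'$, since $\norm{\phi_\theta^{k,l}}_2^2\to s^2k^d$. The motion conjugates the two symmetry groups, so it fixes the origin and belongs to $U(d)$. Passing to a limit, we get $u\in U(d)$ such that $u\Gamma\zeta=\Gamma\zeta'$, with $P_\zeta\in\CC_l$ and $P_{\zeta'}\in\CC_{l'}$. Now
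\[
\sum_{z\in\Gamma\zeta}zz^*=k^d\,\mathrm{diag}\big(\abs{\zeta_1}^2,\dots,\abs{\zeta_d}^2\big),
\]
so the $\abs{\zeta_j'}^2$ are a permutation of the $\abs{\zeta_j}^2$. Hence $O_l$ meets $O_{l'}$, and $l=l'$.
\end{proof}

\begin{rem}\rm
Theorem \ref{thmB} is compatible with the theorem of \cite{DJ}, which excludes a continuous family of solutions joining zero and infinite separation. It is also compatible with the fact that coincident solitons minimize the effective potential globally \cite{GHS}. It shows, however, that the perturbative conclusion of \cite{AI} has exceptions, at particular values of the radius.
\end{rem}

\section{Applications}\label{secAppl}

\subsection{The quartic potential}

For the symmetric double well $V(\lambda)=\frac12\lambda^2(1-\lambda)^2$, formula \eqref{rho} gives
\[
\rho(\lambda,\lambda')=\frac12\big(\lambda(1-\lambda)-\lambda'(1-\lambda')\big).
\]
So $c=1/8$ and $b=0$. With $\alpha=3/4$ and $\beta=1/4$, the hypotheses of proposition \ref{exist} read $\theta\geq16d$ and $\theta\geq16$. The existence threshold for arbitrary solitons therefore satisfies
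\[
8(d-1)\leq\theta_*(d)\leq16d,\qquad\theta_*(1)>0 .
\]
For comparison, the numerical threshold found in \cite{Zhou} for rotationally invariant solitons on the plane is $13.92$.

\subsection{Solitons on an orbifold}

A $\Z_k$-invariant field on the Moyal plane may be viewed as a field on the cone $\R^2/\Z_k$. The projection $P_\zeta$ then describes a single soliton at distance $\abs\zeta$ from the tip. In \cite[\S5.1]{GHS} this soliton was expected to be pulled to the tip by its images. Theorem \ref{thmB} shows that for $k\geq35$ it can instead be trapped: at large $\theta$ the energy on the cone has at least $\lfloor k/35\rfloor$ inequivalent local minima away from the tip.

The proof of proposition \ref{radii} suggests a heuristic picture. As the polygon grows, the vectors $\psi_0,\psi_1,\dots$ switch one after the other from being close to $h_m$ to being close to $h_{m+k}$. A hole thus opens at the centre, one quantum of area at a time. Each switch costs energy while it is under way, and the $l$-th minimum sits between two consecutive switches. The corresponding soliton resembles a ring with a $k$-fold ripple rather than $k$ separated lumps.

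\section{Conclusion}

Both questions of Durhuus, Jonsson and Nest have a positive answer, for every double well and in every even dimension. Derrick's obstruction survives a weak noncommutativity without any symmetry assumption. At strong noncommutativity, on the other hand, the field equation has solutions with no continuous symmetry.

The solitons of theorem \ref{thmB} are stable under perturbations that respect $\Z_k^d$. We make no claim about other perturbations. Whether a soliton on the Moyal plane that is stable under all perturbations must be rotationally invariant is not decided here.

\end{document}
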